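\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\def\C{\mathcal{C}}
\def\Pos{\mathcal{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Positivity of LMOV invariants]{Colored HOMFLY-PT polynomials and positivity of the LMOV invariants of algebraic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Labastida-Mari\~no-Ooguri-Vafa (LMOV) invariants $n_{\mu,g,Q}$ of the link of any plane curve singularity have a definite sign, which alternates with $Q$ and does not depend on the genus $g$. This holds for all winding numbers $\mu$, in the cabling framing and in every larger framing. For arbitrary positive links we prove a weaker positivity whenever one winding number equals $1$. Both results are colored analogs of the positivity that normal rulings provide for the HOMFLY-PT polynomial. Indeed, the simplest LMOV invariants of a Legendrian link count its connected $2$-graded rulings of each genus.
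\end{abstract}

\maketitle

\section{Introduction}

Some coefficients of the HOMFLY-PT polynomial $P_L(a,z)$ count surfaces. Rutherford \cite{R1} showed that for a Legendrian link $L\subset\R^3$ the coefficient of $a^{-\textit{tb}(L)}$ in $P_L$ is the $2$-graded ruling polynomial. Each ruling determines a surface bounded by $L$, and the power of $z$ records its Euler characteristic. In \cite{R2} he extended this to the solid torus, where the HOMFLY-PT skein module contains the algebra of symmetric functions. A consequence that is hidden from the skein relations is that these polynomials in $z$ have non-negative coefficients.

Decorating a link by symmetric functions gives its colored HOMFLY-PT invariants, and these are expected to count surfaces in every $a$-degree \cite{OV}, \cite{LMV}, \cite{MV}. Let $L$ be a framed link with $\ell$ components and let $\mu\in\Z_{>0}^\ell$. Decorate the $i$-th component by the power sum $p_{\mu_i}$, take the connected part of the invariant, subtract multiple covers, and divide by a factor for each boundary component. The result (see Section 2.2) is
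\[
N_{L,\mu}(a,z)=\sum_{g,Q} n_{\mu,g,Q}\,z^{2g}a^Q .
\]
The {\it LMOV invariant} $n_{\mu,g,Q}$ is meant to count connected surfaces of genus $g$ whose $i$-th boundary circle runs $\mu_i$ times along the $i$-th component of $L$. That $N_{L,\mu}$ is a polynomial with integer coefficients is the LMOV conjecture, proved by Liu and Peng \cite{LP} in framing zero and by Liu, Peng and Zhu \cite{LPZ} in all framings.

This article addresses the next question, which is whether these numbers share the positivity of the ruling polynomial. Each of the three operations above can destroy positivity. The most serious is the division, which is possible only after poles at roots of unity cancel between different multiple covers. Our main result answers the question for algebraic links, and for the larger class of {\it splice links} defined in Section 4.

\medskip

\noindent{\bf Theorem~\ref{mainT}.} \quad {\it Let $L$ be a splice link, for instance the link of a plane curve singularity with its cabling framing or any larger framing. There is a $\theta\in\Z^\ell$ such that for every $\mu$,
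\[
N_{L,\mu}(a,z)=a^{\theta\cdot\mu}\sum_{j\geq0}(-a^{-2})^j\,N_j(z^2),
\]
where the sum is finite and the $N_j$ are polynomials with non-negative coefficients.}

\medskip

Splice links are built from torus knots by cabling. Our second result applies to many hyperbolic links as well, at the price of a condition on $\mu$.

\medskip

\noindent{\bf Theorem~\ref{posT}.} \quad {\it Let $L$ have a positive diagram, and give it the blackboard framing. If some $\mu_i$ equals $1$, then $N_{L,\mu}$ is a sum of terms of the form $a^w(a-a^{-1})^kz^{2g}$ with $w\in\Z$, $k\geq1$ and $g\geq 0$.}

\medskip

For a knot and $\mu=(1)$ these statements are known. The first then follows from the positivity of $P_L$ for closed positive braids \cite{FW}, \cite{It}, and the second is essentially the theorem of Cromwell and Morton \cite{CM}. For higher colors, Kameyama and Nawata \cite{KN} conjectured a positivity property for refined LMOV invariants of torus knots, and Luo and Zhu \cite{LZ} gave explicit formulas for some invariants of the framed unknot. Quiver presentations \cite{KRSS} together with Efimov's theorem \cite{Ef} lead to a different positivity, which concerns symmetric colors and powers of $q$ rather than of $z^2=q-2+q^{-1}$. We know of no earlier result in the literature that fixes the signs of the $n_{\mu,g,Q}$ of a non-trivial knot for all $\mu$, $g$ and $Q$.

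To prove Theorem~\ref{mainT} we use the action of the skein algebra of the torus \cite{MS} to write the connected invariants as sums over weighted graphs. We then collect the multiples of each primitive weighted graph. This way of handling multiple covers comes from the integrality proofs of Konishi \cite{Ko} and Mellit \cite{Me}. What is new is that each such family contributes with the correct sign. A primitive graph gives a product of cyclotomic polynomials (Lemma~\ref{lem:prim}), and the M\"obius sum over its multiples remains positive after the last pole is divided out (Lemma~\ref{lem:mob}). Theorem~\ref{posT} is proved by a skein induction in which an undecorated strand absorbs the decorated components one at a time.

We do not treat framings below the cabling or blackboard framing, and in particular not framing zero for a non-trivial knot. We also do not prove positivity in the Schur basis, so the conjecture of \cite{KN} is not settled here. See Corollary~\ref{cor:schur} and Remark~\ref{rem:open}.

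\section{The skein module of the annulus and LMOV invariants}

We write
\[
\{k\}=s^k-s^{-k},\qquad z=\{1\},\qquad q=s^2,\qquad [k]_x=\frac{x^k-x^{-k}}{x-x^{-1}},\qquad [k]=[k]_s,
\]
and $\qbin{n}{j}$ is the binomial coefficient formed from the $[k]$. Scalars are taken in $\Q(a,s)$. As in \cite{R2}, the skein relation is $D_+-D_-=zD_0$, a positive curl contributes a factor $a$, and a disjoint unknot contributes $\delta=(a-a^{-1})/z$. The value of a framed link in $S^3$ is denoted $H$, with $H(\emptyset)=1$.

\subsection{Power sums}

Let $\C^+$ be the subalgebra of the skein module of the annulus spanned by closed braids. It is identified with the algebra of symmetric functions, that is, with the polynomial ring in the power sums $p_1,p_2,\ldots$, where $p_1$ is the core curve $A_1$. We use the following known facts.

\begin{enumerate}
\item[(S1)] \cite{MM} The standard embedding of the annulus in $S^3$ induces a ring homomorphism $\langle\,\cdot\,\rangle$ on $\C^+$, with $\langle p_k\rangle=(a^k-a^{-k})/\{k\}$.

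\item[(S2)] (\cite{MM}, see also \cite[Section 2]{MS}) Suppose a component $C$ decorated by $p_m$ crosses an undecorated strand, positively in $D_+$ and negatively in $D_-$. Then $D_+-D_-=\{m\}D_0$. Here $D_0$ is obtained by erasing $C$ and letting the strand spiral $m$ times, in the direction of $C$, as it passes across the framing annulus of $C$.

\item[(S3)] \cite[Theorem 1]{MS} For coprime $\alpha,\beta\geq0$ and $k\geq 1$, let $P_{k\alpha,k\beta}$ be the operator on $\C^+$ which adds to a link in the solid torus the $(\alpha,\beta)$ curve on a surrounding torus, framed by that torus and decorated by $p_k$. The first coordinate is longitudinal, and $\alpha,\beta>0$ gives a positive torus knot. Then $P_{m,0}$ is multiplication by $p_m$, and $[P_{0,n},P_{m,0}]=\{mn\}P_{m,n}$.

\item[(S4)] \cite{Mo}, \cite{MS} The Schur function $s_\lambda$ is an eigenvector of $P_{0,n}$ with eigenvalue $\langle p_n\rangle+a^n\{n\}\sum_{x\in\lambda}q^{nc(x)}$, where $c(x)$ is the content of the box $x$.
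\end{enumerate}

\begin{lemma}\label{lem:vertex}
For $m,n\geq1$, the operator $P_{m,n}$ is $a^n/\{n\}$ times the coefficient of $w^m$ in
\[
V_n(w)=\exp\Big(\sum_{k\geq1}\frac{\{nk\}}{k}\,w^kp_k\Big)\exp\Big(\sum_{k\geq1}\{nk\}\,w^{-k}\frac{\partial}{\partial p_k}\Big).
\]
\end{lemma}

\begin{proof}
The constant term of $V_n(w)$ acts on $s_\lambda$ by $1+\{n\}^2\sum_{x\in\lambda}q^{nc(x)}$. This standard identity is the eigenvalue formula for the operator $D_0$ of \cite{GHT} with Macdonald parameters $q^n$ and $q^{-n}$, after rescaling the $p_k$. By (S4), $P_{0,n}$ differs by a scalar from $a^n/\{n\}$ times this constant term. Now use (S3) and $[V_n(w),p_m]=\{nm\}w^{-m}V_n(w)$.
\end{proof}

\subsection{LMOV invariants}

Let $L=L_1\cup\cdots\cup L_\ell$ be an oriented link with framings $f=(f_1,\ldots,f_\ell)$, and let $\mu\in\Z^\ell_{>0}$. For $B\subset\{1,\ldots,\ell\}$, let $H_B$ be the value of the sublink $\bigcup_{i\in B}L_i$ with $L_i$ decorated by $p_{\mu_i}$. The {\it connected invariants} $F_B$ are defined recursively by
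\begin{equation}\label{eq:cum}
H_B=\sum_{\pi}\prod_{B'\in\pi}F_{B'},
\end{equation}
where $\pi$ runs over the set partitions of $B$. Put $F_{L,\mu}(a,s)=F_{\{1,\ldots,\ell\}}$. Equivalently, $F_{L,\mu}$ is the coefficient of $t_1\cdots t_\ell$ in the logarithm of the value of $L$ with $L_i$ decorated by $1+t_ip_{\mu_i}$.

\begin{definition}
With $\mob$ denoting the M\"obius function,
\begin{equation}\label{eq:N}
N_{L,\mu}=\frac{z^2}{\prod_i\{\mu_i\}}\sum_{d\,|\gcd(\mu)}\mob(d)\,d^{\ell-1}(-1)^{f\cdot(\mu-\mu/d)}\,F_{L,\mu/d}(a^d,s^d).
\end{equation}
\end{definition}

\begin{remark}
Up to an overall sign, (\ref{eq:N}) is the inverse of the multiple cover formula of \cite{MV}, including its framing sign $(-1)^{f\cdot\mu}$. See also \cite{LZ}. One usually assigns a partition to each component. That case is obtained from ours by replacing each component with one parallel copy for each part. The classes of links in both of our theorems are closed under taking parallels, so nothing is lost.
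\end{remark}

\subsection{Connected rulings}

A $2$-graded normal ruling of a Legendrian link $L\subset\R^3$ determines an oriented surface with boundary $L$, made of one disk for each pair of companion paths and one band for each switch \cite{Ka}. We call the ruling {\it connected of genus $g$} if this surface is. The following consequence of Rutherford's theorem is the model for our results.

\begin{proposition}\label{prop:rul}
Give a Legendrian link $L\subset\R^3$ its contact framing and let $\mu=(1,\ldots,1)$. Then $n_{\mu,g,Q}=0$ for $Q>0$, and $n_{\mu,g,0}$ is the number of connected $2$-graded rulings of $L$ of genus $g$.
\end{proposition}

\begin{proof}
In the contact framing $H=a^{\textit{tb}}P$ for every sublink. By \cite{FT} and \cite{R1}, each $H_B$ is therefore a polynomial in $a^{-1}$. Its constant term is $\sum z^{-\chi}$, summed over the rulings of the sublink, where $\chi$ is the Euler characteristic of the ruling surface. The normality condition at a switch involves only the two disks that meet there. So a ruling is the same thing as a partition of the link into sublinks together with a connected ruling of each. By (\ref{eq:cum}), $F_{L,\mu}$ is a polynomial in $a^{-1}$ with constant term $\sum z^{2g-2+\ell}$, summed over connected rulings. Finally, $N_{L,\mu}=z^{2-\ell}F_{L,\mu}$.
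\end{proof}

\section{Positive links}

\begin{theorem}\label{posT}
Let $L$ have a positive diagram, and give it the blackboard framing. If some $\mu_i$ equals $1$, then $N_{L,\mu}$ is a sum of terms of the form $a^w(a-a^{-1})^kz^{2g}$ with $w\in\Z$, $k\geq1$ and $g\geq0$.
\end{theorem}

In particular, the coefficient of each $z^{2g}$ is non-negative for real $a\geq1$, and the leading coefficient of $N_{L,\mu}$ in $a$ belongs to $\Z_{\geq0}[z^2]$. The proof adds the relation (S2) to Cromwell's skein tree \cite{Cr}.

\begin{proof}
Say $\mu_1=1$. Leave $L_1$ undecorated, and for $i\geq2$ decorate $L_i$ by $1+t_ip_{\mu_i}/\{\mu_i\}$, where $t_i^2=0$. For any diagram $D$ having some components undecorated and the others decorated in this way, with distinct indices $i$, let $\rho(D)$ be the value of $D$ divided by the value of its decorated part. For the diagram of $L$, the coefficient of $t_2\cdots t_\ell$ in $\rho$ is $F_{L,\mu}/\prod_{i\geq2}\{\mu_i\}=N_{L,\mu}/z$.

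Let $\gamma$ be an arc on an undecorated component of $D$. Call $(D,\gamma)$ {\it admissible} if $\gamma$ passes over at its first visit to each crossing that it meets, and all crossings not met by $\gamma$ are positive. A positive diagram with a short arc is admissible. Given an admissible pair, prolong $\gamma$ along the orientation until it closes up or arrives at a new crossing, which is necessarily positive. There are four possibilities.

\begin{enumerate}
\item $\gamma$ closes up. Its component is an unknot lying above the rest of $D$, so it can be removed at the cost of a factor $a^w\delta$. The remaining diagram is positive. If it has no undecorated component then its $\rho$ is $1$. Otherwise start a new arc on one.

\item $\gamma$ arrives on the overstrand. Prolong $\gamma$ through the crossing.

\item $\gamma$ arrives under an undecorated strand. Then $\rho(D)=\rho(D_-)+z\rho(D_0)$. In $D_-$ prolong $\gamma$ through the crossing, and in $D_0$ leave it as it is.

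\item $\gamma$ arrives under the decorated component $L_i$. By (S2), $\rho(D)=\rho(D_-)+t_i\rho(D_0)$. (As $t_i^2=0$, erasing $L_i$ from the denominator does not affect the last term.) Treat $\gamma$ as in (3). The crossings along the spiral in $D_0$ are parallel copies of crossings of $L_i$, so each is either positive or has $\gamma$ on top.
\end{enumerate}

All the resulting pairs are admissible. Consider the triple consisting of the number of decorated components, the number of crossings not met by $\gamma$, and the number of undecorated components. It decreases lexicographically at each step, so the process ends.

Suppose a branch of the computation uses $x$ smoothings in (3) which split a component and $y$ which join two components. Step (4) does not change the number of undecorated components, so step (1) occurs $k=1+x-y\geq1$ times. The branch thus contributes $a^wz^{x+y}\delta^k$ times a product of $t_i$'s. Multiplying by $z$ gives $a^w(a-a^{-1})^kz^{2y}$.
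\end{proof}

\section{Splice links and weighted graphs}

Let $L'$ and $L''$ be framed links in the solid torus, and let $\alpha,\beta\geq1$ be coprime. We define $T_{\alpha,\beta}(L',L'')$ by placing $L''$ inside a concentric torus, and placing $L'$ in a thin neighborhood of the $(\alpha,\beta)$ curve on that torus, using the framing given by the torus. In $\C^+$, this substitutes $P_{k\alpha,k\beta}$ for each $p_k$ in $L'$ and applies the resulting operator to $L''$.

\begin{definition}
A {\it splice link} is a framed link built from $\emptyset$ and $A_1$ by means of the stacking product and the operations $T_{\alpha,\beta}$. We view it in $S^3$ through the standard embedding of the solid torus.
\end{definition}

For example, $T_{\alpha,\beta}(A_1,\emptyset)$ is the $(\alpha,\beta)$ torus knot with framing $\alpha\beta$. Replacing a copy of $A_1$ by $T_{1,\tau}(A_1,\emptyset)$ raises the framing of that component by $\tau$, so framings may be increased at will.

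The link of every reduced plane curve singularity is a splice link \cite{EN}, \cite{Ma}. To recall why, choose coordinates in which $x=0$ is not a branch and group the branches by their leading term $y=cx^{\beta/\alpha}$. Each group lies near an $(\alpha,\beta)$ curve, and groups with larger exponent lie nearer the core $y=0$. The substitution $x=x_1^\alpha$, $y=x_1^\beta(c+y_1)$ parametrizes a neighborhood of that curve with its torus framing. It turns the group into a new curve germ, to which the procedure is applied again. We call the framing so obtained the {\it cabling framing}.

\begin{theorem}\label{mainT}
Let $L$ be a splice link. There is a $\theta\in\Z^\ell$ such that for every $\mu$,
\[
N_{L,\mu}(a,z)=a^{\theta\cdot\mu}\sum_{j\geq0}(-a^{-2})^j\,N_j(z^2),
\]
where the sum is finite and the $N_j$ are polynomials with non-negative coefficients.
\end{theorem}

Our proof, which is completed in Section 6, does not use the integrality theorems of \cite{LP} and \cite{LPZ}. By itself it gives rational coefficients.

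\begin{example}
For the Hopf link $T_{1,1}(A_1,A_1)$,
\[
N_{L,(2,2)}=a^6(z^4+3z^2+3)-a^4(z^4+4z^2+4)+a^2(z^2+1).
\]
For the trefoil $T_{2,3}(A_1,\emptyset)$ we have $N_{L,(1)}=a^5(z^2+2)-a^3(z^2+3)+a$, and the first term records the three rulings of the Legendrian trefoil. The leading term of $N_{L,(2)}$ is
\[
a^{10}(z^4+4z^2+2)(z^{10}+9z^8+29z^6+41z^4+25z^2+5).
\]
\end{example}

\subsection{Expansion in $\C^+$}

Fix an expression of $L$ as a splice link. Each occurrence of an operation $T_{\alpha,\beta}$ in it is called a {\it stage}. We define the {\it graphs of $L$} recursively. They are directed, and may have edges without a head, called {\it outputs}.

\begin{itemize}
\item The only graph of $\emptyset$ is empty. The only graph of $A_1$ is a univalent {\it source} with one output. Sources are not counted as vertices.
\item A graph of a product $L'\cdot L''$ is the disjoint union of a graph of $L'$ and a graph of $L''$.
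\item A graph of $T_{\alpha,\beta}(L',L'')$ is made from graphs $\Gamma'$ of $L'$ and $\Gamma''$ of $L''$. First put a new vertex $v$ at the end of each output of $\Gamma'$, call that edge the {\it stem} of $v$, and set $(\alpha_v,\beta_v)=(\alpha,\beta)$. Then attach any subset of the outputs of $\Gamma''$ to new vertices, add any number of edges between new vertices without creating a directed cycle, and add any number of outputs leaving new vertices.
\end{itemize}

Graphs are taken up to isomorphisms that fix the sources and preserve stages and stems. Order the vertices of each stage uniformly at random, and let $\pi_\Gamma$ be the probability that every edge within a stage runs from an earlier vertex to a later one. Put $c_\Gamma=\pi_\Gamma/|\Aut\Gamma|$.

A {\it flag} is a half-edge at a vertex $v$ other than the head of the stem of $v$. A {\it weighting} assigns a positive integer $k_e$ to each edge so that at each vertex
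\begin{equation}\label{eq:bal}
\sum_{\text{outgoing flags}}k_h-\sum_{\text{incoming flags}}k_h=\alpha_vk_v,
\end{equation}
where $k_v$ is the weight of the stem of $v$. It has {\it type} $\mu$ if the edge leaving the $i$-th source has weight $\mu_i$. There are finitely many weighted graphs of a given type. We write $n_v=\beta_vk_v$, and $\kappa$ for the product of the weights of all edges whose tail is a vertex.

\begin{lemma}\label{lem:open}
With $L_i$ decorated by $p_{\mu_i}$, the link $L$ represents the element
\begin{equation}\label{eq:open}
\sum_\Gamma c_\Gamma\sum_{k\text{ of type }\mu}\frac1\kappa\,\prod_v\Big(\frac{a^{n_v}}{\{n_v\}}\prod_{\text{flags }h\text{ at }v}\{n_vk_h\}\Big)\prod_{\text{outputs }e}p_{k_e}
\end{equation}
of $\C^+$. Moreover, $F_{L,\mu}$ is obtained by restricting the sum to connected graphs and applying $\langle\,\cdot\,\rangle$.
\end{lemma}

\begin{proof}
We prove (\ref{eq:open}) by induction on the expression. Only the step $L=T_{\alpha,\beta}(L',L'')$ needs an argument. A weighted graph of $L'$ gives a product of commuting operators $P_{\alpha k_v,n_v}$, one for each output. Let them act in some order $\prec$, use Lemma~\ref{lem:vertex}, and move all derivatives to the right. Their effect on $X\in\C^+$ is $\prod_va^{n_v}/\{n_v\}$ times the coefficient of $\prod_vw_v^{\alpha k_v}$ in
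\begin{multline*}
\prod_{v'\prec v}\exp\Big(\sum_k\frac{\{n_{v'}k\}\{n_vk\}}{k}\,\frac{w_{v'}^k}{w_v^k}\Big)\cdot
\prod_v\exp\Big(\sum_k\frac{\{n_vk\}}{k}\,w_v^kp_k\Big)\\
\cdot X\Big(p_k\mapsto p_k+\sum_v\{n_vk\}w_v^{-k}\Big).
\end{multline*}
When expanded, the three factors give the edges between new vertices, the new outputs, and the attachments of outputs of $\Gamma''$, respectively. Taking the coefficient imposes (\ref{eq:bal}). Averaging over $\prec$ supplies the new factor of $\pi_\Gamma$. The exponentials supply $1/r!$ for each family of $r$ new parallel edges or outputs. By the orbit-stabilizer theorem, these factors combine with $1/|\Aut\Gamma'||\Aut\Gamma''|$ to give $1/|\Aut\Gamma|$ when isomorphic outcomes are collected.

Following stems backwards shows that every connected component of a graph contains a source. Hence a graph of $L$ is the same thing as a partition of $L$ into sublinks together with a connected graph of each. (A sublink is expressed by replacing the other copies of $A_1$ by $\emptyset$.) Automorphisms preserve the components, and a random order induces independent orders on disjoint sets. So $c_\Gamma$ is multiplicative over components, and the second claim follows from (S1) and (\ref{eq:cum}).
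\end{proof}

\subsection{Evaluation in $S^3$}

If $L=A_1$, then $N_{L,\mu}$ is $a-a^{-1}$ for $\mu=(1)$ and $0$ otherwise. We exclude this case from now on. Every connected graph of $L$ then has a vertex, and all of its outputs leave vertices.

The factors $\langle p_k\rangle$ do not have a definite sign as polynomials in $-a^{-2}$, so we must resum them. Call a vertex {\it final} if its stage is not inside the first argument of another stage. These are the vertices which can carry outputs, and they can carry any number. Fix the rest of the weighted graph and sum over all collections of outputs of total weight $M$ at a final vertex with $n_v=n$. The result is the coefficient of $w^M$ in
\[
E_n(aw)\,E_n(a^{-1}w)^{-1},\qquad\text{where}\quad E_n(w)=\exp\Big(\sum_{k\geq1}\frac{\{nk\}}{k\{k\}}\,w^k\Big).
\]
By the $q$-binomial theorem, $E_n(w)=\sum_i\qbin{n+i-1}{i}w^i$ and $E_n(w)^{-1}=\sum_{j=0}^n\qbin nj(-w)^j$. For $j<n$ we have
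\begin{equation}\label{eq:black}
\qbin nj=\frac{\{n\}}{\{n-j\}}\qbin{n-1}{j}=\frac{\{n\}}{\{n-j\}}\cdot\big(\text{coefficient of }w^j\text{ in }E_{n-j}(w)\big).
\end{equation}
We now expand the exponentials $E_n(aw)$ and $E_{n-j}(w)$ again, and record their terms as white and black legs respectively.

\begin{definition}
A {\it closed graph} is obtained from a connected graph of $L$ without outputs by adding, at each final vertex, an ordered list of outgoing {\it white legs} and an ordered list of outgoing {\it black legs}. Either list may be empty, and a final vertex without black legs may be marked as {\it full}.

For an assignment of positive integer weights to its edges and legs, let $b_v$ be the total weight of the black legs at $v$. Put $d_v=n_v-b_v$, and put $j_v=n_v$ if $v$ is full and $j_v=b_v$ otherwise. The assignment is a {\it weighting} if at every vertex $d_v>0$ and
\begin{equation}\label{eq:bal2}
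(j_v-b_v)+\sum_{\text{outgoing flags}}k_h-\sum_{\text{incoming flags}}k_h=\alpha_vk_v .
\end{equation}
\end{definition}

Legs count as edges and as flags, and their weights are included in $\kappa$. The {\it ends} of a closed graph are its legs and the edges leaving sources. The other edges are {\it inner}. For a flag $h$ at $v$, let $u_h=d_vk_h$ if $h$ is a black leg and $u_h=n_vk_h$ otherwise. Set
\[
J=\sum_vj_v,\qquad U=\sum_hu_h,\qquad
R(s)=\frac{\prod_h\{u_h\}}{\prod_v\{d_v\}\prod_{\text{ends }e}\{k_e\}} .
\]

\begin{proposition}\label{prop:closed}
There are $\theta\in\Z^\ell$ and positive rational numbers $c'_\Gamma$, all independent of $\mu$, such that
\[
\frac{F_{L,\mu}}{\prod_i\{\mu_i\}}=a^{\theta\cdot\mu}\sum_{\Gamma\text{ closed}}c'_\Gamma\sum_{k\text{ of type }\mu}\frac{1}{\kappa}\,(-a^{-2})^JR(s).
\]
For every weighted closed graph of type $\mu$, we have $U+J\equiv f\cdot\mu \pmod 2$, and $R$ is a function of $q$.
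\end{proposition}

\begin{proof}
Combine Lemma~\ref{lem:open} with (\ref{eq:black}). Here $c'_\Gamma$ is the constant of the underlying graph divided by the factorials of the lengths of the lists. If $I$ is the total weight of the white legs, the exponent of $a$ is $\sum_vn_v+(I+J)-2J$. Now $I+J$ is the degree of the decorated link in $\C^+$. Likewise, the stems of one stage have total weight $\sum_iw_i\mu_i$, where $w_i$ is the winding number of $L_i$ within the first argument of that stage, or $0$ if $L_i$ does not occur there. So $\sum_vn_v+I+J$ is a linear function $\theta\cdot\mu$ which does not depend on the graph. This gives the formula.

The same stage adds $\alpha\beta w_i^2$ to the framing of $L_i$. Working modulo $2$ from here on, we get $f\cdot\mu\equiv\sum_v\alpha_v\beta_vk_v$. By (\ref{eq:bal2}),
\[
\sum_{h\text{ at }v}u_h=n_v\sum_{h\text{ at }v}k_h-b_v^2\equiv n_v\alpha_vk_v+n_v(j_v-b_v)+b_v\equiv\alpha_v\beta_vk_v+j_v,
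\]
whether or not $v$ is full. Hence $U\equiv f\cdot\mu+J$.

Summing (\ref{eq:bal2}) over $v$ gives $I+J-\sum_i\mu_i=\sum_v(\alpha_v-1)k_v$. Coprime integers satisfy $\alpha+\beta-1\equiv\alpha\beta$, so
\[
\sum_vd_v+\sum_{\text{ends}}k_e=\sum_vn_v+I+\sum_i\mu_i\equiv\sum_v\alpha_v\beta_vk_v+J\equiv U.
\]
Therefore $R(-s)=R(s)$.
\end{proof}

\section{Two positivity lemmas}

Let $\Pos=\Q_{\geq0}[z^2]$, which is closed under sums and products. We will repeatedly use the following observation.

\begin{quote}
$(*)$ Suppose that $G\in\Q[q^{\pm1}]$ is invariant under $q\mapsto q^{-1}$, is positive for $q>1$, and has all of its roots on the unit circle. Then $G\in\Pos$.
\end{quote}

\noindent Indeed, $G$ is a polynomial in $z^2=q-2+q^{-1}$ with positive leading coefficient and with all roots in $[-4,0]$. For instance, $\{K\}^2$ and $\{Ku\}^2/[K]^2$ lie in $\Pos$ for all $K,u\geq1$.

\subsection{Primitive graphs}

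A weighting is {\it primitive} if its weights have no common factor.

\begin{lemma}\label{lem:prim}
For a primitive weighting of a closed graph with first Betti number $b$, we have $z^2R\in z^{2b}\,\Pos$.
\end{lemma}

\begin{proof}
If there are $V$ vertices and $E$ inner edges, then the number of flags is $2E+\#\text{ends}-V$. So $R$ has $2E-2V=2b-2$ more brackets in its numerator than in its denominator. It follows that $z^2R$ is invariant under $s\mapsto s^{-1}$ and vanishes to order $2b$ at $q=1$. It is a function of $q$, it is positive for $q>1$, and its zeros and poles in $\mathbb{C}^*$ are roots of unity. By $(*)$, it is enough to show that $R$ has no pole when $q$ is a root of unity of order $r\geq2$. At such a point $\{m\}$ has a simple zero if $r\,|\,m$ and is non-zero otherwise.

Call an edge {\it divisible} if $r$ divides its weight, and a vertex {\it divisible} if all edges at it are. The order of vanishing of $R$ is $\sum_v\omega_v$, where
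\[
\omega_v=\#\{\text{flags }h\text{ at }v: r\,|\,u_h\}-\mathbf 1_{r|d_v}-\#\{\text{divisible ends at }v\}.
\]
Let $i_v$ be the number of divisible inner edges at $v$. Let $x_v$ be the number of flags $h$ at $v$ with $r\nmid k_h$ but $r\,|\,u_h$. Every divisible flag has $r\,|\,u_h$, so
\[
\omega_v=i_v+x_v-\mathbf 1_{r|k_v}-\mathbf 1_{r|d_v}.
\]
In particular $\omega_v\geq i_v-2$ always. We claim that $\omega_v\geq i_v$ if $v$ is not divisible.

\smallskip

\noindent{\bf Case 1.} $r\,|\,n_v$ and $r\,|\,d_v$. Then $r$ divides $j_v-b_v$ and every $u_h$ at $v$. If $r\,|\,k_v$, then some flag at $v$ is not divisible, and (\ref{eq:bal2}) forces a second one, so $x_v\geq2$. If $r\nmid k_v$, then $r\nmid\alpha_vk_v$, because $r\,|\,\beta_vk_v$ and $\gcd(\alpha_v,\beta_v)=1$. Then (\ref{eq:bal2}) gives $x_v\geq1$.

\noindent{\bf Case 2.} $r\,|\,n_v$ and $r\nmid d_v$. Then $r\nmid b_v$, so $v$ is not full. There is nothing to prove unless $r\,|\,k_v$. In that case (\ref{eq:bal2}) shows that some flag other than a black leg is not divisible. It has $u_h=n_vk_h$, so $x_v\geq1$.

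\noindent{\bf Case 3.} $r\nmid n_v$. Then $r\nmid k_v$, and there is nothing to prove unless $r\,|\,d_v$. In that case $r\nmid b_v$, so some black leg is not divisible. It has $u_h=d_vk_h$, so $x_v\geq1$.

\smallskip

This proves the claim, and therefore
\[
\sum_v\omega_v\geq2\,\#\{\text{divisible inner edges}\}-2\,\#\{\text{divisible vertices}\}.
\]
By primitivity some vertex is not divisible. Choose a spanning tree of inner edges rooted at that vertex. Sending each divisible vertex to the first edge on its path to the root is an injection into the divisible inner edges. So the right hand side is non-negative.
\end{proof}

\subsection{Multiple covers}

\begin{lemma}\label{lem:mob}
Let $K\geq1$ and $b\geq0$ be integers, let $(u_h)$ be a finite family of positive integers with sum $U$, and put
\[
S=\sum_{dm=K}\mob(d)\,d^{-b}\,(-1)^{(K-m)U}\prod_h\frac{[m]_{s^{Ku_h}}}{m}.
\]
Then $S\in\Pos$. If $b=0$, then $S\in[K]^2\,\Pos$.
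\end{lemma}

\begin{proof}
The classical expansion of $\sinh mt$ in powers of $\sinh t$ says that $[m]_x/m$ equals $\varphi_m\big((x-x^{-1})^2\big)$ for odd $m$, and $\frac12(x+x^{-1})\,\varphi_m\big((x-x^{-1})^2\big)$ for even $m$. Here
\[
\varphi_m(y)=\sum_{i\geq0}c_i(m)\,y^i,\qquad c_i(m)=\frac{1}{4^i(2i+1)!}\prod_{l=1}^i\big(m^2-\xi_l(m)^2\big),
\]
where $\xi_l(m)$ is $2l-1$ for odd $m$ and $2l$ for even $m$. The factors in the product are positive until one of them vanishes, so $c_i(m)\geq0$. If $dm=K$ with $d\geq2$, then $d\,\xi_l(m)\geq2l\geq\xi_l(K)$, and so $m^2-\xi_l(m)^2\leq d^{-2}(K^2-\xi_l(K)^2)$. It follows that
\begin{equation}\label{eq:dom}
0\leq c_i(m)\leq d^{-2}c_i(K)\qquad\text{for }i\geq1.
\end{equation}

Introduce a variable $y_h$ for each $h$, and consider the polynomials
\begin{align*}
S_0&=\sum_{dm=K}\mob(d)\,d^{-b}(-1)^{(K-m)U}\prod_h\varphi_m(y_h),\\
S_1&=\sum_{dm=K,\ m\text{ even}}\mob(d)\,d^{-b}\prod_h\varphi_m(y_h).
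\end{align*}
Substituting $y_h=\{Ku_h\}^2$ gives $S=S_0$ for odd $K$. For even $K$ it gives
\[
S=S_0+(C-1)S_1,\qquad C=\prod_h\frac{s^{Ku_h}+s^{-Ku_h}}2=\prod_h\Big(1+\tfrac12\{Ku_h/2\}^2\Big),
\]
and here $C-1\in\Pos$.

By (\ref{eq:dom}) and $\sum_{d\geq2}d^{-2}<1$, the term $d=1$ outweighs all the others in every non-constant coefficient of $S_0$ and of $S_1$. These coefficients are therefore non-negative. The constant term of $S_0$ is $\prod_{p|K}(1-\epsilon_pp^{-b})$, a product over primes, where $\epsilon_p=-1$ if $p=2$, $K\equiv2\pmod4$ and $U$ is odd, and $\epsilon_p=1$ otherwise. For even $K$ the constant term of $S_1$ is $\prod_{p|K/2}(1-p^{-b})$. Both are non-negative, so $S\in\Pos$.

Now let $b=0$. If $K=1$ there is nothing more to prove. If $K>2$, then $K$ is divisible by $4$ or by an odd prime, and both constant terms vanish. Since $\{Ku_h\}^2\in[K]^2\Pos$, we get $S\in[K]^2\Pos$. If $K=2$, then
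\[
S=\prod_h\frac{q^{u_h}+q^{-u_h}}2-(-1)^U .
\]
This is the average of $\frac12\big(s^M-(-1)^Ms^{-M}\big)^2$ over all choices of signs in $M=\sum_h\pm u_h$. Each of these squares vanishes to second order at $q=-1$ or is identically zero. By $(*)$, its quotient by $[2]^2$ lies in $\Pos$.
\end{proof}

\section{Proof of Theorem~\ref{mainT}}

The conditions defining a weighting are homogeneous, so every weighting of a closed graph is uniquely a multiple $mk$ of a primitive weighting $k$. Insert Proposition~\ref{prop:closed} into (\ref{eq:N}). The resulting finite sum has a term for each closed graph $\Gamma$, each primitive weighting $k$ of some type $\mu^\circ$, and each pair $d,m$ with $dm\mu^\circ=\mu$. We fix $\Gamma$ and $k$, and hence $K=dm$, and add up the corresponding terms.

Let $\kappa,J,U,u_h,d_v$ and $R$ refer to $k$. Suppose that $\Gamma$ has $V$ vertices, $E$ inner edges and $\Lambda$ legs, and let $b=E-V+1$. Passing from $k$ to $mk$ multiplies each $u_h$ by $m^2$, each $d_v$, $k_e$ and $j_v$ by $m$, and $\kappa$ by $m^{E+\Lambda}$. After the substitution $(a,s)\mapsto(a^d,s^d)$, the term indexed by $(d,m)$ is therefore $c'_\Gamma\kappa^{-1}a^{\theta\cdot\mu-2KJ}$ times
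\[
\mob(d)\,d^{\ell-1}m^{-E-\Lambda}\,(-1)^{(K-m)f\cdot\mu^\circ+mJ}\;\frac{z^2\prod_h\{mKu_h\}}{\prod_v\{Kd_v\}\prod_{\text{ends}}\{Kk_e\}} .
\]
Since $f\cdot\mu^\circ\equiv U+J\pmod 2$, the sign equals $(-1)^{KJ}(-1)^{(K-m)U}$. Next write
\[
\{mKu_h\}=m\,\{Ku_h\}\cdot\frac{[m]_{s^{Ku_h}}}{m}.
\]
There are $2E+\ell+\Lambda-V$ flags, so the powers of $d$ and $m$ combine to $d^{\ell-1}m^{b+\ell-1}=K^{b+\ell-1}d^{-b}$. The sum over $dm=K$ is thus
\begin{equation}\label{eq:family}
\frac{c'_\Gamma K^{b+\ell-1}}{\kappa}\;a^{\theta\cdot\mu}\,(-a^{-2})^{KJ}\;z^2R(s^K)\,S,
\end{equation}
with $S$ as in Lemma~\ref{lem:mob}.

By Lemma~\ref{lem:prim}, $R(s)=z^{2b-2}G(z^2)$ for a polynomial $G$ with non-negative coefficients. Hence
\[
z^2R(s^K)\,S=z^2\{K\}^{2b-2}\,G\big(\{K\}^2\big)\,S .
\]
If $b\geq1$, every factor on the right lies in $\Pos$. If $b=0$, the product is $G(\{K\}^2)\cdot S/[K]^2$, which lies in $\Pos$ by the second part of Lemma~\ref{lem:mob}. So each expression (\ref{eq:family}) has the form asserted in the theorem, and so does their sum $N_{L,\mu}$. \qed

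\subsection{The Schur basis}

Let $L$ be a splice knot and $\mu\vdash n$. Write $n_{\mu,g,Q}$ for the invariants of the parallel of $L$ having one component for each part of $\mu$. Up to conventions on signs and transposition, the invariants of \cite{LMV} indexed by Young diagrams are
\[
\widehat N_{\lambda,g,Q}=\sum_{\mu\vdash n}\frac{\chi^\lambda(\mu)}{z_\mu}\,n_{\mu,g,Q},
\]
where $\chi^\lambda$ is an irreducible character of $S_n$ and $z_\mu$ is the order of the centralizer of a permutation of cycle type $\mu$.

\begin{corollary}\label{cor:schur}
For a splice knot, $\lambda\vdash n$ and $Q=\theta n-2j$,
\[
|\widehat N_{\lambda,g,Q}|\leq\chi^\lambda(1^n)\cdot(-1)^j\,\widehat N_{(n),g,Q}.
\]
In particular the one-row invariants have a definite sign, and where they vanish so do the invariants of all other Young diagrams of the same size.
\end{corollary}

\begin{proof}
The description of $\theta$ in the proof of Proposition~\ref{prop:closed} shows that each parallel copy has the same $\theta$ as $L$. So $(-1)^jn_{\mu,g,Q}\geq0$ for all $\mu\vdash n$. Now use $|\chi^\lambda(\mu)|\leq\chi^\lambda(1^n)$ and $\chi^{(n)}=1$.
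\end{proof}

\begin{remark}\label{rem:open}
Proposition~\ref{prop:rul} and Theorem~\ref{posT} suggest that for every Legendrian link in its contact framing, $n_{\mu,g,0}\geq0$ for all $\mu$. We have not proved this. Even for positive links, the argument of Section 3 needs an undecorated strand, because we have no positive analog of (S2) for a crossing of a decorated component with itself.
\end{remark}

\begin{thebibliography}{KRSS}

\bibitem[Cr]{Cr} P. Cromwell, Homogeneous links, {\it J. London Math. Soc.} {\bf 39} (1989).

\bibitem[CM]{CM} P. Cromwell and H. Morton, Positivity of knot polynomials on positive links, {\it J. Knot Theory Ramifications} {\bf 1} (1992).

\bibitem[Ef]{Ef} A. Efimov, Cohomological Hall algebra of a symmetric quiver, {\it Compos. Math.} {\bf 148} (2012).

\bibitem[EN]{EN} D. Eisenbud and W. Neumann, {\it Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, 1985.

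\bibitem[FW]{FW} J. Franks and R. Williams, Braids and the Jones polynomial, {\it Trans. Amer. Math. Soc.} {\bf 303} (1987).

\bibitem[FT]{FT} D. Fuchs and S. Tabachnikov, Invariants of Legendrian and transverse knots in the standard contact space, {\it Topology} {\bf 36} (1997).

\bibitem[GHT]{GHT} A. Garsia, M. Haiman and G. Tesler, Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients, {\it S\'em. Lothar. Combin.} {\bf 42} (1999).

\bibitem[It]{It} T. Ito, A note on HOMFLY polynomial of positive braid links, arXiv:2005.13188.

\bibitem[Ka]{Ka} T. K\'alm\'an, Rulings of Legendrian knots as spanning surfaces, {\it Pacific J. Math.} {\bf 237} (2008).

\bibitem[KN]{KN} M. Kameyama and S. Nawata, Refined large $N$ duality for knots, arXiv:1703.05408.

\bibitem[Ko]{Ko} Y. Konishi, Integrality of Gopakumar-Vafa invariants of toric Calabi-Yau threefolds, arXiv:math/0504188.

\bibitem[KRSS]{KRSS} P. Kucharski, M. Reineke, M. Sto\v{s}i\'c and P. Su{\l}kowski, Knots-quivers correspondence, {\it Adv. Theor. Math. Phys.} {\bf 23} (2019).

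\bibitem[LMV]{LMV} J. Labastida, M. Mari\~no and C. Vafa, Knots, links and branes at large $N$, {\it J. High Energy Phys.} (2000), no. 11, 007.

\bibitem[LP]{LP} K. Liu and P. Peng, Proof of the Labastida-Mari\~no-Ooguri-Vafa conjecture, {\it J. Differential Geom.} {\bf 85} (2010).

\bibitem[LPZ]{LPZ} K. Liu, P. Peng and S. Zhu, A proof of the framed LMOV conjecture for links, arXiv:2610.18618.

\bibitem[LZ]{LZ} W. Luo and S. Zhu, Integrality structures in topological strings I: framed unknot, arXiv:1611.06506.

\bibitem[MV]{MV} M. Mari\~no and C. Vafa, Framed knots at large $N$, {\it Contemp. Math.} {\bf 310} (2002).

\bibitem[Ma]{Ma} D. Maulik, Stable pairs and the HOMFLY polynomial, {\it Invent. Math.} {\bf 204} (2016).

\bibitem[Me]{Me} A. Mellit, Integrality of HLV kernels, arXiv:1605.01299.

\bibitem[Mo]{Mo} H. Morton, Power sums and Homfly skein theory, {\it Geom. Topol. Monogr.} {\bf 4} (2002), 235--244.

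\bibitem[MM]{MM} H. Morton and P. Manch\'on, Geometrical relations and plethysms in the Homfly skein of the annulus, {\it J. London Math. Soc.} {\bf 78} (2008).

\bibitem[MS]{MS} H. Morton and P. Samuelson, The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra, {\it Duke Math. J.} {\bf 166} (2017).

\bibitem[OV]{OV} H. Ooguri and C. Vafa, Knot invariants and topological strings, {\it Nuclear Phys. B} {\bf 577} (2000).

\bibitem[R1]{R1} D. Rutherford, The Thurston-Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond, {\it Int. Math. Res. Not.} (2006).

\bibitem[R2]{R2} D. Rutherford, HOMFLY-PT polynomial and normal rulings of Legendrian solid torus links, arXiv:1006.3285.

\end{thebibliography}

\end{document}
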